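\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{On the sharp interface limit of the stochastic Cahn-Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Cahn-Hilliard equation with an additive noise of order one, which is smooth in space and mollified in time on the scale of a small power of the interface width. In every dimension we construct the Mullins-Sekerka (or Hele-Shaw) flow driven by white-in-time noise, and we show that it is the almost sure limit of well-prepared solutions for as long as it stays smooth. A stochastic limit had been obtained by Yang and Zhu \cite{YZ} under radial symmetry.
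\end{abstract}

\section{Introduction and main result}
{\em 1. Setting and main result:} Let $D\subset\R^n$, $n\ge2$, be bounded, open and connected with smooth boundary. We are interested in the limit $\eps\downarrow0$ of the stochastic Cahn-Hilliard equation
\begin{align}\label{SCH}
\nonumber \partial_tu^\eps&=\Delta\mu^\eps+\xi^\eps,\qquad \mu^\eps=-\eps\Delta u^\eps+\eps^{-1}F'(u^\eps) &&\text{in }D\times(0,\infty),\\
\partial_\nu u^\eps&=\partial_\nu\mu^\eps=0 &&\text{on }\partial D\times(0,\infty),\\
\nonumber u^\eps(\cdot,0)&=u^\eps_0 &&\text{in }D,
\end{align}
with $F(u)=\frac14(u^2-1)^2$. The noise is
\[
\xi^\eps(x,t)=\sum_{i=1}^{n_0}\phi_i(x)\,\dot W_i^\eps(t).
\]
The $\phi_i\in C^\infty(\overline D)$ are arbitrary, and the $W_i^\eps$ are independent Brownian motions $W_i$ mollified on the time scale $\eps^\gamma$. For $u_0^\eps\in H^1\cap L^4$ and every path of the noise, (\ref{SCH}) has a unique global weak solution with $u^\eps\in L^\infty_{\rm loc}(H^1\cap L^4)$ and $\mu^\eps\in L^2_{\rm loc}(H^1)$.
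\vskip2ex
By an {\em interface} we mean a smooth hypersurface $\Gamma=\partial D^-$, where $D^-\ne\emptyset$ is open and compactly contained in $D$. Put $D^+=D\setminus\overline{D^-}$ and $\chi_\Gamma=\pm1$ on $D^\pm$. The unit normal $\nu$ points into $D^+$, and $\kappa=\operatorname{div}\nu$ is the sum of the principal curvatures. We write $g^\pm$ for the two traces of a function $g$ on $\Gamma$ and $[g]=g^+-g^-$. The expected limit is a family of interfaces whose normal velocity $V$ is determined by
\begin{align}\label{SMS}
\nonumber -\Delta\mu&=\textstyle\sum_i\phi_i\,\dot W_i\quad\text{in }D\setminus\Gamma_t, &\partial_\nu\mu&=0\quad\text{on }\partial D,\\
\mu&=-c_0\kappa\quad\text{on }\Gamma_t, & V&=-\tfrac12[\partial_\nu\mu]\quad\text{on }\Gamma_t,
\end{align}
where $c_0=\sqrt2/3$. The velocity is affine in the white noises $\dot W_i$, and the equation is read in the Stratonovich sense. A pathwise definition is given in Section \ref{flow}. We prove:

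\begin{thm}\label{MR}
For every $n\ge2$ there is $\gamma_0>0$ with the following property. Let $0<\gamma<\gamma_0$ and let $\Gamma_0$ be any interface. Then there are deterministic initial conditions $u_0^\eps$ and a constant $\varkappa>0$ such that almost surely:
\begin{itemize}
\item[(i)] Problem (\ref{SMS}) has a unique maximal smooth solution $(\Gamma_t)_{0\le t<T_*}$ starting from $\Gamma_0$, and $T_*>0$.
\item[(ii)] For every $T<T_*$ one has $\ \sup_{0\le t\le T}\|u^\eps(\cdot,t)-\chi_{\Gamma_t}\|_{L^2(D)}=O(\eps^\varkappa)$ as $\eps\downarrow0$.
\end{itemize}
\end{thm}

If the noise conserves mass, one can write $\phi_i=-\Delta\psi_i$ with $\partial_\nu\psi_i=0$ on $\partial D$. Then $\mu-\sum\psi_i\dot W_i$ is harmonic in both phases and equals $-c_0\kappa-\sum\psi_i\dot W_i$ on $\Gamma_t$. So in this case (\ref{SMS}) is the Hele-Shaw problem with white noise in the Gibbs-Thomson law.

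The theorem has two limitations. The exponent $\gamma_0$ is small and we do not compute it; in particular unmollified white noise in (\ref{SCH}) is not covered. Also, as in the deterministic theorem of \cite{ABC}, the initial data are well prepared.
\vskip2ex
The plan of the proof is taken from Weber's work \cite{We} on the stochastic Allen-Cahn equation. There the transition profile is placed on an auxiliary surface, which is driven by the {\em mollified} noise and by a small additional velocity. The additional velocity makes the profile a sub- or supersolution, and it is removed at the end by the pathwise stability of the geometric flow. In this way the size of $\xi^\eps$ enters the estimates only polynomially.

Equation (\ref{SCH}) has no comparison principle. The usual substitute is a spectral estimate followed by Gronwall's lemma. But the constant in that estimate grows with $\xi^\eps$, and the resulting factor $\exp(\eps^{-c})$ defeats expansions of any finite order. We therefore choose the additional velocity as a {\em feedback}, computed from the low tangential frequencies of the error. It damps the modes that the spectral estimate does not control, so that no Gronwall factor appears. The error is then so small that the feedback is negligible even in a very strong norm, and pathwise stability removes it as in \cite{We}.
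\vskip2ex

{\em 2. The white noise approximation:} Set $W=(W_1,\dots,W_{n_0})$ and $W(t)=0$ for $t\le0$. Take a smooth probability density $\varphi$ with compact support in $(0,1)$ and define
\[
W^\eps(t)=\int\varphi(y)\,W(t-\eps^\gamma y)\,\dd y .
\]
This process is adapted, and all its derivatives vanish at $t=0$. Throughout the paper $\alpha=\frac25$. Let $\bW=(W,\mathbb W)$ be the Stratonovich lift of $W$, let $\bW^\eps$ be the canonical lift of $W^\eps$, and let $d_\alpha$ be the inhomogeneous $\alpha$-H\"older rough path distance on $[0,T]$, see \cite{FH}. The following is all that we use about the noise.

\begin{prop}\label{noise}
There is $\vartheta>0$ such that almost surely, for all $T$ and $l\ge1$,
\[
\sup_{t\le T}\Bigl|\frac{\dd^l}{\dd t^l}W^\eps(t)\Bigr|=O(\eps^{-\gamma l}),\qquad d_\alpha(\bW^\eps,\bW)=O(\eps^{\gamma\vartheta}).
\]
\end{prop}
\begin{proof}
For the first bound put the derivatives on the kernel. For the second let $X^\tau$ be the mollification on the scale $\tau\in[0,1]$, with $X^0=W$. Increments of $X^\tau$ and $X^{\tau'}$ are nonnegatively correlated, so their joint covariance has $1$-variation at most $C(t-s)$ on $[s,t]^2$. Moreover $\EE|X^\tau_t-X^{\tau'}_t|^2\le C|\tau-\tau'|$. The continuity estimate for Gaussian rough paths \cite[Section 10.2]{FH} now bounds the distance of the two lifts in every $L^q$ by $C_q|\tau-\tau'|^{2\vartheta}$, for some $\vartheta>0$. Kolmogorov's criterion in the variable $\tau$ gives the claim.
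\end{proof}

{\em 3. Motivation and related works:} The Cahn-Hilliard equation describes phase separation with conservation of mass. Without noise its limit is the Mullins-Sekerka flow. This was derived formally by Pego \cite{Pe} and proved by Alikakos, Bates and Chen \cite{ABC} for as long as the flow is smooth, using Chen's spectral estimate \cite{Ch}. Smooth forcing terms of bounded size were treated in \cite{AKO}. For classical solutions of the limit problem see \cite{ES}.

Antonopoulou, Bl\"omker and Karali \cite{ABK} predicted by formal asymptotics, in their own normalization of the noise, that a critical noise strength leads to a stochastically forced Hele-Shaw problem. They proved that the limit is deterministic when the noise carries a high power of $\eps$; see \cite{BYZ} for rougher noise. Yang and Zhu \cite{YZ} allowed smaller powers. For time-mollified noise of order one, which is the scaling of (\ref{SCH}), they obtained a stochastic Hele-Shaw limit in the radially symmetric case. Recent numerical work \cite{CSSX} still treats the stochastic limit as a conjecture. To our knowledge neither the convergence nor the solvability of (\ref{SMS}) was known without symmetry, for any rate of mollification.

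More is known for the Allen-Cahn equation. After Funaki \cite{Fu} and Weber \cite{We}, whose geometric input comes from \cite{DLN}, Lions and Souganidis \cite{LS} went past singularities. Xu and Zhou \cite{XZ} treated space dependent noise for short times by rough path methods. These papers also mollify the noise, and they all rely on the comparison principle. Funaki and Yokoyama \cite{FY} handled the mass conserving Allen-Cahn equation without that principle, at the price of an extremely slow mollification.

Several of our tools are borrowed. The linear rough estimates in Section \ref{flow} follow \cite{GHN}; see \cite{HN} for quasilinear equations. The expansion is a variant of those in \cite{ABC,CCO}, Lemma \ref{spec} is a quantitative form of \cite{Ch}, and the nonlinear remainder is handled as in \cite{ABC}. Stabilization by feedback on finitely many modes is familiar from data assimilation \cite{AOT}. Interfaces modulated by an $\eps$-dependent number of modes appear in \cite{CP} for the functionalized Cahn-Hilliard equation.
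\vskip2ex

{\em 4. Structure of the paper:} Section \ref{flow} constructs the flow (\ref{SMS}) and proves its pathwise stability. Section \ref{approx} attaches an approximate solution to each interface, introduces the feedback and ends with the proof of Theorem \ref{MR}.

\section{Stochastic Mullins-Sekerka flow}\label{flow}
This section is deterministic: $\bW$ is any geometric $\alpha$-H\"older rough path. Fix a reference interface $\Sigma$, with normal coordinates $x=s+r\nu(s)$ near $\Sigma$. Write $\|\cdot\|_\beta$ for the norm of $C^\beta(\Sigma)$ and put $\Lambda=(1-\Delta_\Sigma)^{1/2}$. For $h$ in a small ball $\mathcal U$ around zero in $C^2(\Sigma)$ let
\[
\Gamma_h=\{s+h(s)\nu(s):s\in\Sigma\}.
\]
Functions on $\Gamma_h$ are identified with functions on $\Sigma$. If $\nu_h$ is the normal of $\Gamma_h$ and $a_h=\nu\cdot\nu_h$, then a moving graph has normal velocity $a_h\partial_th$.

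All elliptic problems below carry the Neumann condition on $\partial D$. Let $B(h)g=-[\partial_\nu\mu]/(2a_h)$, where $\mu$ is harmonic off $\Gamma_h$ and equals $g$ on $\Gamma_h$. Put $G_0(h)=-c_0B(h)\kappa(h)$. For $i\geq1$ let $G_i(h)=-[\partial_\nu\mu]/(2a_h)$, where now $-\Delta\mu=\phi_i$ off $\Gamma_h$ and $\mu=0$ on $\Gamma_h$. With $G=(G_1,\dots,G_{n_0})$, problem (\ref{SMS}) is the case $f=0$ of
\begin{equation}\label{graph}
\dd h=\bigl(G_0(h)+f\bigr)\,\dd t+G(h)\,\dd\bW .
\end{equation}
The point of the next lemma is that the drift has order three and the noise only order one.

\begin{lemma}\label{ops}
Let $\beta>2$ not be an integer. The maps $G:\mathcal U\cap C^\beta\to C^{\beta-1}$ and $G_0:\mathcal U\cap C^{\beta+2}\to C^{\beta-1}$ are smooth, with all derivatives bounded on bounded sets. The operator $DG_0(0)+c_0\Lambda^3$ is bounded from $C^{\beta+2}$ to $C^\beta$.
\end{lemma}
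\begin{proof}
Pull the elliptic problems back by $x\mapsto x+\zeta(r)h(s)\nu(s)$, where $\zeta$ is a cutoff. One obtains uniformly elliptic equations in divergence form on $D\setminus\Sigma$, whose coefficients in $C^{\beta-1}$ depend smoothly on $h\in C^\beta$. Every component of $D\setminus\Sigma$ touches $\Sigma$. So by Schauder theory these problems are uniquely solvable in $C^\beta$, with bounds that are uniform on bounded sets of $h$. As inversion is smooth, we get the claim for $G$, and the same claim for $h\mapsto B(h)\in\mathcal L(C^\beta,C^{\beta-1})$. The claim for $G_0$ follows because $\kappa:C^{\beta+2}\to C^\beta$ is smooth.

Finally, $DG_0(0)h=-c_0B(0)D\kappa(0)h-c_0(DB(0)h)\kappa(0)$. The second term loses one derivative, and $D\kappa(0)=-\Delta_\Sigma$ up to a term of order zero. The operator $B(0)$ is the average of two Dirichlet-to-Neumann maps, so $B(0)-\Lambda$ is a pseudodifferential operator of order zero \cite[Chapter 7]{Ta}. Such operators are bounded on $C^\beta$ \cite[Chapter 13]{Ta}.
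\end{proof}

Let $m\in\mathbb N+\frac12$, $m>5$, and $T\le1$. Write $y_{st}=y_t-y_s$. For a pair of paths $(y,y')$ on $[0,T]$ put $y^\sharp_{st}=y_{st}-y'_sW_{st}$. Let $\cD^\beta$ be the Banach space of pairs for which
\[
\|y\|_{\cD^\beta}=\sup_t\bigl(\|y_t\|_\beta+\|y'_t\|_{\beta-3\alpha}\bigr)+\sup_{s<t}\Bigl(\frac{\|y_{st}\|_{\beta-3\alpha}+\|y'_{st}\|_{\beta-6\alpha}}{(t-s)^\alpha}+\frac{\|y^\sharp_{st}\|_{\beta-6\alpha}}{(t-s)^{2\alpha}}\Bigr)
\]
is finite. Apply Taylor's formula and Lemma \ref{ops} with $\beta=m$, $m-3\alpha$ and $m-6\alpha$. This shows that $(h,h')\mapsto(G(h),DG(h)h')$ is smooth from $\cD^m$ to $\cD^{m-1}$ where $\sup_t\|h_t\|_m$ is small, and Lipschitz on bounded sets there. We call $h$ a {\em solution of class $m$} if $(h,G(h))\in\cD^m$ and the integrated form of (\ref{graph}) holds in $C(\Sigma)$. The last term is the rough integral of \cite[Chapter 4]{FH}.

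\begin{lemma}\label{lin}
Let $\dd y=(-c_0\Lambda^3y+k)\,\dd t+g\,\dd\bW$ on $[0,T]$.
\begin{itemize}
\item[(i)] If $g=0$, then $\|(y,0)\|_{\cD^m}\le C(\|y_0\|_m+\sup_t\|k_t\|_{m-3})$ with $C$ independent of $\bW$. The last term may be replaced by $T^{1/15}\sup_t\|k_t\|_{m-2}$.
\item[(ii)] If $y_0=k=0$, then $\sup_t\|y_t\|_m\le CT^{1/15}\|g\|_{\cD^{m-1}}$ and $\|(y,g)\|_{\cD^m}\le CA$, where
\[
A=\|g_0\|_{m-1}+\|g'_0\|_{m-1-3\alpha}+T^{1/15}\|g\|_{\cD^{m-1}}
\]
and $C$ depends on a bound for the norm of $\bW$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $P_\lambda$, $\lambda=1,2,4,\dots$, be a smooth dyadic partition of unity for the spectrum of $\Lambda$, and let $|\cdot|$ be the supremum norm. We use two standard facts. For non-integer $\beta>0$ the norm $\|g\|_\beta$ is equivalent to $\sup_\lambda\lambda^\beta|P_\lambda g|$. For $i=0,1$ one has $|\Lambda^{3i}e^{-c_0t\Lambda^3}P_\lambda g|\le C\lambda^{3i}e^{-ct\lambda^3}|P_\lambda g|$. Put $\tau=t-s$ and $\omega=\lambda^3\tau$.

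In case (i) Duhamel's formula gives
\[
|P_\lambda y_{st}|\le C\min(\omega,1)\bigl(|P_\lambda y_0|+\lambda^{-3}\sup|P_\lambda k|\bigr).
\]
This is the first claim. The second follows from $\lambda^{-1}\min(\omega,1)\le T^{1/15}\min(\omega,1)^{2\alpha}$.

In case (ii) assume $\|g\|_{\cD^{m-1}}=1$ and note that $\alpha-\frac13=\frac1{15}$. Interpolation between the bounds contained in this norm gives
\[
\|g_t\|_{m-3\alpha}+\|g'_t\|_{m-6\alpha}\le CA,\qquad\|g^\sharp_{st}\|_{m-6\alpha}\le C\tau^{\alpha+1/15}.
\]
Hence also $\|g_{st}\|_{m-6\alpha}\le CA\tau^\alpha$, which settles the terms involving $y'=g$. For $I=\int g\,\dd\bW$ the sewing lemma gives
\[
|P_\lambda(I_{st}-g_sW_{st}-g'_s\mathbb W_{st})|\le C\lambda^{1-m}\tau^\alpha\omega^{2\alpha}.
\]
In particular $|P_\lambda I_{st}|\le C\lambda^{1-m}\tau^\alpha$ if $\omega\le1$. Split Duhamel's formula into intervals of length $\lambda^{-3}$, integrate by parts on each of them and sum the geometric series. The result is
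\[
|P_\lambda y_t|\le C\lambda^{1-m}\min(T,\lambda^{-3})^\alpha\le C\lambda^{-m}T^{1/15}.
\]
For $\omega\le1$ the identity $y^\sharp_{st}=I_{st}-g_sW_{st}-c_0\int_s^t\Lambda^3y$ now gives $|P_\lambda y^\sharp_{st}|\le CA\lambda^{-m}\omega^{2\alpha}$. For $\omega\ge1$ estimate $y_t$, $y_s$ and $g_sW_{st}$ separately to get $|P_\lambda y^\sharp_{st}|\le CA\lambda^{-m}\omega^{1/3}$. These bounds control $y^\sharp$ in $C^{m-6\alpha}$ and in $C^{m-3\alpha}$, and thereby the remaining terms of the norm.
\end{proof}

\begin{thm}\label{local}
Given $\Sigma$ and $m$ there is $\rho_0>0$ such that for all $\rho\le\rho_0$ and $M$ one can find $\rho'\in(0,\rho]$, $T_0>0$ and $C$ with the following property. Suppose that $T\le T_0$, that $\bW$ has norm at most $M$, that $\|h_0\|_m\le\rho'$ and that $f$ lies in the unit ball of $C([0,T];C^{m-2})$. Then (\ref{graph}) has a solution of class $m$ with $\sup_t\|h_t\|_m\le\rho$ and $\|h\|_{\cD^m}\le C$. It is the only solution with $\sup_t\|h_t\|_m\le\rho_0$. For two such sets of data
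\begin{equation}\label{stab}
\sup_t\|h_t-\tilde h_t\|_m\le C\Bigl(\|h_0-\tilde h_0\|_m+\sup_t\|f_t-\tilde f_t\|_{m-2}+d_\alpha(\bW,\tilde\bW)\Bigr).
\end{equation}
\end{thm}
\begin{proof}
Map $(h,h')$ to the pair $(y,G(h))$ given by Lemma \ref{lin} with $y_0=h_0$, $g=G(h)$ and $k=G_0(h)+c_0\Lambda^3h+f$. By Lemma \ref{ops}, $k$ is the sum of a bounded affine map into $C^{m-2}$ and of a quadratic remainder. On the ball $\|h\|_m\le\rho$ the remainder has Lipschitz constant $C\rho$ as a map into $C^{m-3}$.

Consider the pairs with initial values $(h_0,G(h_0))$, with $\sup_t\|h_t\|_m\le\rho$ and with $\|h\|_{\cD^m}\le L$. By Lemma \ref{lin} their images satisfy
\[
\sup_t\|y_t\|_m\le C\rho'+C\rho^2+C_{L,M}T^{1/15},\qquad\|y\|_{\cD^m}\le C_M+C_{L,M}T^{1/15}.
\]
The map has Lipschitz constant $C\rho+C_{L,M}T^{1/15}$ on this set, because the initial terms in $A$ cancel in a difference. Choose first $\rho_0$, then $\rho'$ and $L$, then $T_0$. We obtain a contraction with constant $\frac12$. The same estimate on shorter intervals, with a larger $L$, gives uniqueness.

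For different data the estimates apply to the differences of $h$, $h'$ and $h^\sharp$. The terms in the sewing lemma are bilinear in the integrand and the rough path, so the only new contributions are bounded by the right hand side of (\ref{stab}).
\end{proof}

Let $(\Gamma_t)$ be a family of interfaces which is continuous in the $C^\infty$ topology. We call it a {\em smooth solution} of (\ref{SMS}) if near every time its height function over some reference interface solves (\ref{graph}) with $f=0$ and is of class $m$ for all $m$. The choice of reference does not matter. Indeed, the change of height function is a $C^3$ map from $C^{\beta+4}$ to $C^\beta$, and it carries the vector fields $G_i$ of one reference to those of the other, since they are defined geometrically. So the chain rule for geometric rough paths \cite[Chapter 7]{FH} applies. For Brownian motion, rough integrals of adapted integrands are Stratonovich integrals \cite[Chapter 5]{FH}.

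\begin{thm}\label{max}
Every interface $\Gamma_0$ is the initial value of a unique maximal smooth solution $(\Gamma_t)_{0\le t<T_*}$, and $T_*>0$.
\end{thm}
\begin{proof}
Two smooth solutions that agree at some time agree a little longer by Theorem \ref{local}. This gives uniqueness. For existence take $\Sigma=\Gamma_0$, $h_0=0$, $f=0$, one value of $m$, and $\rho$ much smaller than $\rho_0$. We show that the solution $h$ is smooth by the parameter trick of \cite{An,EPS}.

Let $Y_1,\dots,Y_l$ be smooth vector fields on $\Sigma$. For $p\in\R^l$ let $\pi_p$ be the composition of their flows at times $p_1,\dots,p_l$, and put $G_i^p(h)=G_i(h\circ\pi_p^{-1})\circ\pi_p$. Extend $\pi_p$ to a diffeomorphism of $\overline D$ which acts as $(s,r)\mapsto(\pi_p(s),r)$ near $\Sigma$. Composing it with the pull-back in Lemma \ref{ops} shows that $G_i^p(h)$ is jointly smooth in $(p,h)$. Hence so is the corresponding fixed point map on $\cD^m$.

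At $p=0$ its linearization in $(h,h')$ has spectral radius at most $\frac12$. Indeed, two applications produce a pair with zero initial values, and on such pairs it is a contraction. The implicit function theorem gives fixed points $h^p\in\cD^m$ which are smooth in $p$. Since $h^p\circ\pi_p^{-1}$ solves the original problem, uniqueness yields $h^p=h\circ\pi_p$. Differentiating in $p$ shows that all spatial derivatives of $h$ belong to $\cD^m$.
\end{proof}

\section{Construction and stability of approximate solutions}\label{approx}
We now return to (\ref{SCH}). The standing wave $\theta(z)=\tanh(z/\sqrt2)$ satisfies $\theta''=F'(\theta)$ and $\int(\theta')^2=2c_0$. The operator $L_0=-\partial_z^2+F''(\theta)$ on $L^2(\R)$ has kernel $\R\theta'$, and the rest of its spectrum lies in $[\frac32,\infty)$.

The approximate solution will be a function of the {\em present} interface and of the present derivatives of the noise. No evolution equation is solved in its construction. This is what allows us to move the interface with a feedback afterwards.
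\vskip2ex
Fix a small $\delta>0$ and an even cutoff $\zeta$ with $0\le\zeta\le1$, with $\zeta=1$ on $[-\delta,\delta]$ and with support in $(-2\delta,2\delta)$. From now on $(s,r)$ are the normal coordinates of the current interface $\Gamma$, and $\tilde r$ is the distance to $\partial D$. We only admit interfaces for which these coordinates are smooth near $\{|r|\le4\delta\}$ and $\{\tilde r\le4\delta\}$, and for which these two sets are disjoint. In the coordinates of an admissible $\Sigma$, the map
\[
\Theta_h(x)=x+\zeta(r/2)\bigl(h\nu+r(\nu_h-\nu)\bigr)
\]
is a diffeomorphism for small $h$. On $\{|r|\le2\delta\}$ it takes the normal coordinates of $\Sigma$ to those of $\Gamma_h$.

Consider a family $\Gamma\mapsto g_\Gamma$ of functions on $\Gamma$, on $\partial D$, or on $D\setminus\Gamma$. In the last case norms are taken on $\overline{D^+}$ and $\overline{D^-}$ separately. Call the family {\em regular with loss $\ell$} if, for every $\Sigma$ and every non-integer $\beta>2$, the map $h\mapsto g_{\Gamma_h}\circ\Theta_h$ is smooth from a neighborhood of zero in $C^{\beta+\ell}$ to $C^\beta$.

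For a family on $D\setminus\Gamma$ let $\partial_bg$ be the derivative of $g_\Gamma(x)$ at fixed $x$ when $\Gamma$ moves with normal velocity $b$. It is linear in $b$, and $\partial_br=-b(s)$. Regularity is preserved, with a finite increase of the loss, by the following operations:
\begin{itemize}
\item products, spatial derivatives, traces and Taylor remainders in $r$;
\item the solution of $\Delta g=g_1$ in $D^\pm$ with regular Dirichlet data on $\Gamma$ and regular Neumann data on $\partial D$, as in Lemma \ref{ops};
\item the map $(b,g)\mapsto\partial_bg$, by the chain rule.
\end{itemize}

Introduce variables $\Xi_{i,l}$, $l\ge1$, which stand for $(\dd/\dd t)^lW_i^\eps$. Put $\xi=\sum\phi_i\Xi_{i,1}$ and $\dot g=\sum\Xi_{i,l+1}\,\partial g/\partial\Xi_{i,l}$. A {\em coefficient} is a finite sum of regular families multiplied by monomials in $\Xi$. Coefficients do not depend on $\eps$.

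Let $\mathcal S$ be the space of functions that are smooth on each of the two closed half-lines, may jump at $0$, and decay rapidly with all derivatives. Let $\cA_0$ consist of the finite sums of terms
\[
\eps^jp(r/\eps)\,g\qquad\text{and}\qquad\eps^jp(\tilde r/\eps)\,g,
\]
where $j\ge0$, $p\in\mathcal S$, and $g$ is a coefficient supported in $\{|r|\le2\delta\}$, respectively in $\{\tilde r\le2\delta\}$. Adding the terms $\eps^jg$ with arbitrary coefficients $g$ on $D\setminus\Gamma$ gives an algebra $\cA$. Put $\cB=\cA+\eps^{-1}\cA_0$. With derivatives taken on each side of $\Gamma$, the operator $\eps\nabla$ preserves $\cA$, and $\partial_b$ maps $\cA$ to $\cB$ if $b$ is a coefficient.

A {\em profile} is a finite sum $P(z,s)=\sum p_l(z)g_l(s)$ with $p_l\in\mathcal S$ and coefficients $g_l$ on $\Gamma$. We identify it with $\zeta(r)P(r/\eps,s)\in\cA_0$. Profiles at $\partial D$ are defined for $z\ge0$ in the same way and carry a tilde. Since $r\,p(r/\eps)=\eps\,(zp)(r/\eps)$, Taylor's formula shows that every element of $\cA_0$ is of the form $P+\tilde P$ modulo $\eps\cA_0$. For the same reason a term of $\cA_0$ whose coefficient vanishes near $\Gamma\cup\partial D$ lies in $\eps^j\cA_0$ for every $j$. The leading approximation is
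\[
\theta_\eps=\chi_\Gamma+\zeta(r)\bigl(\theta(r/\eps)-\chi_\Gamma\bigr)\in\cA .
\]

\begin{lemma}\label{exp}
For every $k\ge1$ there are $u_A\in\theta_\eps+\eps\cA$, $\mu_A\in\cA$ and $V_A=\sum_{j<k}\eps^jV_j$, with coefficients $V_j$ on $\Gamma$, such that:
\begin{itemize}
\item[(i)] $u_A$ and $\mu_A$ are $C^1$ across $\Gamma$ and satisfy the Neumann condition on $\partial D$.
\item[(ii)] The residuals satisfy
\[
E_1:=\eps\mu_A+\eps^2\Delta u_A-F'(u_A)\in\eps^{k+1}\cA,\qquad E_2:=\dot u_A+\partial_{V_A}u_A-\Delta\mu_A-\xi\in\eps^k\cB .
\]
\item[(iii)] $V_0$ is the velocity given by (\ref{SMS}) with right hand side $\xi$. Moreover $u_A\in\theta_\eps+\eps(v+w)+\eps^2\cA$, with a coefficient $v$ and a profile $w$ such that $v^{\operatorname{sgn}z}(s)+w(z,s)$ is even in $z$.
\item[(iv)] A change of $\delta$ changes $u_A$ by less than any power of $\eps$.
\end{itemize}
\end{lemma}
\begin{proof}
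By induction on $j\ge0$ we construct triples $(u,\mu,V)$ with $E_1\in\eps^{j+1}\cA$ and $E_2\in\eps^j\cB$. They will satisfy (i), except that $[\mu]=\eps^jg$ for some coefficient $g$. For $j=0$ take $(\theta_\eps,0,0)$. Then $E_1=\eps\kappa\theta'$ modulo $\eps^2\cA$, and $E_2=-\xi$.

Given the triple at stage $j$, write
\begin{align*}
E_1&=\eps^{j+1}(e_1+P+\tilde P)&&\text{modulo }\eps^{j+2}\cA,\\
E_2&=\eps^j(e_2+\eps^{-1}Q+\eps^{-1}\tilde Q)&&\text{modulo }\eps^{j+1}\cB,
\end{align*}
with coefficients $e_1,e_2$ and profiles $P,\tilde P,Q,\tilde Q$. Let $\mu_j$ solve $\Delta\mu_j=e_2$ in $D^\pm$ with $\partial_{\tilde r}\mu_j=\int_0^\infty\tilde Q\,\dd z$ on $\partial D$. Its two traces on $\Gamma$ are prescribed by
\begin{equation}\label{traces}
[\mu_j]=-g,\qquad\mu_j^++\mu_j^-+e_1^++e_1^-+\int P\theta'\,\dd z=0 .
\end{equation}
Put $V_j=\frac12\bigl(\int Q\,\dd z-[\partial_r\mu_j]\bigr)$. Let $q,\tilde q$ be the decaying solutions of $q''=Q-V_j\theta'$ and $\tilde q''=\tilde Q$ on the half-lines. Then
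\[
[q']=2V_j-\int Q\,\dd z=-[\partial_r\mu_j],\qquad\tilde q'(0)=-\partial_{\tilde r}\mu_j .
\]
So the function
\[
\mu^{\rm new}=\mu+\eps^j(\mu_j+\eps q+\eps\tilde q)
\]
satisfies the Neumann condition, has no jump in its normal derivative, and has $[\mu^{\rm new}]=\eps^{j+1}[q]$.

Next put $v=\frac12(e_1+\mu_j)$ and consider
\[
L_0\hat w=2v^{\operatorname{sgn}z}+P,\qquad\hat w(0)=0 .
\]
By (\ref{traces}) the right hand side is orthogonal to $\theta'$. Subtract from $\hat w$ a smooth function equal to $v^\pm$ near $\pm\infty$ and recall that $F''(\pm1)=2$. The Fredholm alternative then gives a unique bounded solution $\hat w\in C^1(\R)$, and $w=\hat w-v^{\operatorname{sgn}z}$ is a profile. Let $\tilde w$ be the decaying solution of $-\tilde w''+2\tilde w=\tilde P$ with $\tilde w'(0)=0$. Define
\[
u^{\rm new}=u+\eps^{j+1}(v+w+\tilde w)+\eps^{j+2}\Bigl(\tfrac12[\partial_rv]\,\zeta(r)e^{-|r|/\eps}+\partial_{\tilde r}v|_{\partial D}\,\zeta(\tilde r)e^{-\tilde r/\eps}\Bigr)
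\]
and $V^{\rm new}=V+\eps^jV_j$. The last bracket restores the conditions on the normal derivative, so $u^{\rm new}$ satisfies (i).

Modulo $\eps^{j+2}\cA$ the change of $E_1$ is
\[
\eps^{j+1}\bigl(\mu_j+w''+\tilde w''-F''(\theta_\eps)(v+w+\tilde w)\bigr)=-\eps^{j+1}(e_1+P+\tilde P).
\]
The correction of $u$ contributes only an element of $\eps^{j+1}\cB$ to $E_2$. Also $\partial_{V_j}u=-\eps^{-1}V_j\theta'$ modulo $\eps\cB$. So modulo $\eps^{j+1}\cB$ the change of $E_2$ is
\[
-\eps^j\bigl(\Delta\mu_j+\eps^{-1}(V_j\theta'+q''+\tilde q'')\bigr)=-\eps^j(e_2+\eps^{-1}Q+\eps^{-1}\tilde Q).
\]
This completes the induction. At stage $k$ subtract $\eps^k\zeta(r)g(s)\mathbf 1_{D^+}$ from $\mu$. This removes the jump and preserves (ii).

In the first step $P=\kappa\theta'$, $e_2=-\xi$, and all other data vanish. Hence $\mu_0=-c_0\kappa$ on $\Gamma$, which identifies $V_0$. The right hand side $\kappa(\theta'-c_0)$ of the equation for $\hat w$ is even, and so is $\hat w$. This proves (iii). Finally, terms produced by the cutoff never contribute to $e_1,e_2,g$ or the profiles. By induction these do not depend on $\delta$, and (iv) follows.
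\end{proof}

We use this lemma with $k=n+8$. Only finitely many operations are involved. So there are integers $\ell,d\ge1$, depending only on $n$, such that all coefficients in $u_A,\mu_A,V_A,E_1,E_2$ have loss at most $\ell-3$, have degree at most $d$ in $\Xi$, and contain only $\Xi_{i,l}$ with $l\le d$. Set
\begin{equation}\label{param}
m=2\ell(n+7)+\tfrac12,\qquad K=\eps^{-\frac1{10(m+n)}},\qquad N=K^3,\qquad\gamma_0=\frac1{10d^2(m+n)} .
\end{equation}
Let $\gamma<\gamma_0$. By Proposition \ref{noise} all monomials in $\Xi$ that occur are bounded by $K$, uniformly on bounded time intervals, once $\eps$ is small.

Fix $\Sigma$ and let $\Gamma=\Gamma_h$ with $\|h\|_m\le\rho$, where $\rho\le\rho_0$ is small. The construction makes sense for such $C^m$ interfaces. From here on $\eps$ is small, and constants are uniform in $\eps$ and $h$. Write
\[
\cT b=\partial_bu_A,\qquad Zb=\eps^{-1}\zeta(r)\theta'(r/\eps)\,b(s).
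\]
Terms of $\cA_0$ have $L^2$-norm of order $\eps^{1/2}$. Therefore Lemma \ref{exp} gives
\begin{gather}
|E_1|+|E_2|\le\eps^{n+6},\qquad\|V_A-V_0\|_{m-\ell}\le CK\eps,\qquad\|\cT b+Zb\|_{L^2}\le CK\eps^{1/2}\|b\|_\ell,\label{b1}\\
|u_A-\theta_\eps|\le CK\eps,\qquad u_A=\theta(z)+\eps\hat w(z,s)+O\bigl(K\eps^2(1+|z|)\bigr)\ \text{ for }|r|\le\delta,\label{b2}
\end{gather}
where $z=r/\eps$ and $\hat w$ is even in $z$.
\vskip2ex
The stability of $u_A$ is governed by the quadratic form
\[
\cQ(R)=\int_D\eps|\nabla R|^2+\eps^{-1}F''(u_A)R^2 .
\]
It can only be negative because of perturbations $Z\eta$, which correspond to displacements of the interface.

\begin{lemma}\label{spec}
For each $R\in H^1(D)$ there is $\eta\in H^1(\Gamma)$ such that the quantity
\[
\cE^2=\|\eta\|_{H^1}^2+\eps^{-1}\|R-Z\eta\|_{L^2}^2+\eps^3\|\nabla R\|_{L^2}^2
\]
satisfies $\|R\|_{L^2}\le C\eps^{-1/2}\cE$ and $\cQ(R)\ge c\,\cE^2-CK^2\|\eta\|_{L^2}^2$.
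\end{lemma}
\begin{proof}
In this proof $\|\cdot\|$ is the $L^2$-norm. The first inequality holds for any $\eta$. Choose smooth functions of $r$ with $\zeta_1^2+\zeta_2^2=1$, with $\zeta_1=1$ for $|r|\le\delta/2$ and with $\zeta_1=0$ for $|r|\ge\delta$. Since $F''(u_A)\ge1$ on the support of $\zeta_2$,
\[
\cQ(R)\ge\cQ(\zeta_1R)+\eps^{-1}\|\zeta_2R\|^2-C\eps\|R\|^2 .
\]
Write $\dd x=J\,\dd r\,\dd s$, so that $J=1$ on $\Gamma$. Put $\psi=J^{1/2}\zeta_1R$ on $\Gamma\times\R$. After an integration by parts in $r$,
\[
\cQ(\zeta_1R)\ge\iint\eps(\partial_r\psi)^2+\eps^{-1}\bigl(F''(\theta)+\Pi\bigr)\psi^2+c\eps|\nabla_s\psi|^2-C\eps\psi^2\ \dd r\,\dd s .
\]
Here $\Pi=3(u_A^2-\theta^2)$ for $|r|\le\delta$, and $\Pi=0$ elsewhere. For each $s$ decompose $\psi=\eps^{-1}\theta'(r/\eps)\eta(s)+\psi^\perp$ orthogonally in $L^2(\dd r)$. Then
\[
\eps\|\psi\|^2=2c_0\|\eta\|^2+\eps\|\psi^\perp\|^2,\qquad\eps\|\nabla_s\psi\|^2\ge2c_0\|\nabla\eta\|^2 .
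\]
By the spectral gap of $L_0$, the terms with $\partial_r\psi$ and $F''(\theta)$ together are at least $\frac32\eps^{-1}\|\psi^\perp\|^2$.

By (\ref{b2}) we have $|\Pi|\le CK\eps$, and $\Pi=6\eps\theta\hat w+O(K^2\eps^2(1+|z|))$ for $|r|\le\delta$. Since $\theta\hat w$ is odd, $\int\Pi\,(\theta')^2\dd z=O(K^2\eps^2)$. Consequently
\[
\eps^{-1}\Bigl|\iint\Pi\psi^2\Bigr|\le CK^2\|\eta\|^2+CK\eps^{-1/2}\|\eta\|\,\|\psi^\perp\|+CK\|\psi^\perp\|^2 .
\]
Use $\|R\|^2=\|\psi\|^2+\|\zeta_2R\|^2$ and Young's inequality to conclude that
\[
\cQ(R)+CK^2\|\eta\|^2\ge c\bigl(\|\eta\|_{H^1}^2+\eps^{-1}\|\psi^\perp\|^2+\eps^{-1}\|\zeta_2R\|^2\bigr).
\]
The right hand side controls $\eps^{-1}\|R-Z\eta\|^2$, because $R=\zeta_1J^{-1/2}\psi+\zeta_2^2R$ and $|\zeta_1J^{-1/2}-\zeta|\le C|r|$. It then also controls $\eps\|R\|^2$. The last term of $\cE^2$ is handled by $\eps^3\|\nabla R\|^2\le\eps^2\cQ(R)+\eps\|R\|^2$, which holds because $F''\ge-1$.
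\end{proof}

Now we define the feedback. Let $\|\cdot\|_*$ be the norm of the dual of $H^1(D)$. The trace theorem on the surfaces parallel to $\Gamma$ gives $\|Zb\|_*\le C\|b\|_{L^2}$. Let $Y$ be the span of the eigenfunctions of $\Lambda$ with eigenvalue at most $N$. By Sobolev embedding, (\ref{param}) and (\ref{b1}),
\begin{equation}\label{low}
\|b\|_\beta\le CN^{\beta+n}\|b\|_{L^2},\qquad\|\cT b+Zb\|_{L^2}\le N^{-1}\|b\|_{L^2}\qquad(b\in Y).
\end{equation}
In particular $\int_D\cT1\le-c$. So the velocities that preserve the mass of $u_A$ form a hyperplane
\[
Y_0=\Bigl\{b\in Y:\int_D\cT b=0\Bigr\}.
\]
For $R$ of mean zero let $\Phi$ be the mean zero solution of $-\Delta\Phi=R$, $\partial_\nu\Phi=0$. Then $\|\nabla\Phi\|_{L^2}$ is equivalent to $\|R\|_*$. Define $b_R\in Y_0$ by
\begin{equation}\label{feed}
\int_\Sigma b_R\,b=\int_D\Phi\,\cT b\qquad\text{for all }b\in Y_0 .
\end{equation}
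Taking $b=b_R$ gives $\|b_R\|_{L^2}\le C\|R\|_*$. The next lemma shows that $b_R$ detects all unstable directions.

\begin{lemma}\label{coer}
If $R\in H^1(D)$ has mean zero, then $\cQ(R)+K^{12}\|b_R\|_{L^2}^2\ge c\,\cE^2$.
\end{lemma}
\begin{proof}
Let $b$ be the orthogonal projection of $-\eta$ onto $Y$. Then $\|\eta+b\|_{L^2}\le CN^{-1}\cE$. Write
\[
R-\cT b=(R-Z\eta)+Z(\eta+b)-(\cT b+Zb).
\]
Since $\eps^{1/2}\le N^{-1}$, this gives $\|R-\cT b\|_*\le CN^{-1}\cE$. As $R$ has mean zero, $|\int\cT b|\le CN^{-1}\cE$. After adding a constant of this size to $b$ we have
\[
b\in Y_0,\qquad\|b\|_{L^2}\le C\cE,\qquad\|R-\cT b\|_*\le CN^{-1}\cE .
\]
By (\ref{feed}), $\|\nabla\Phi\|_{L^2}^2=\int_DR\Phi=\int_\Sigma b_Rb+\int_D(R-\cT b)\Phi$. Young's inequality yields
\[
\|R\|_*\le C\bigl(N^{-1}\cE+N\|b_R\|_{L^2}\bigr).
\]
Testing $Z\eta$ against $\zeta(r)\eta(s)$ gives $\|\eta\|_{L^2}^2\le C\|Z\eta\|_*\|\eta\|_{H^1}\le C(\|R\|_*+\eps^{1/2}\cE)\,\cE$. With $N=K^3$ we find
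\[
K^2\|\eta\|_{L^2}^2\le CK^{-1}\cE^2+CK^5\|b_R\|_{L^2}\,\cE\le CK^{-1}\bigl(\cE^2+K^{12}\|b_R\|_{L^2}^2\bigr).
\]
Since $K\to\infty$, the claim follows from Lemma \ref{spec}.
\end{proof}

Given a time $t$ and an interface, evaluate $u_A$ at this interface and at the derivatives of $W^\eps$ at $t$. Split
\[
u^\eps(t)-u_A=R+\bar R,
\]
where $\bar R$ is constant and $R$ has mean zero. We want to propagate the bounds
\begin{equation}\label{close}
\|R\|_*=O(\eps^{n+4}),\qquad\bar R=O(\eps^{n+6}).
\end{equation}
Let $M$ bound the norms of $\bW$ and $\bW^\eps$, and take $\rho',T_0$ from Theorem \ref{local}.

\begin{lemma}\label{step}
Let $I=[t_0,t_1]$ have length at most $T_0$. Suppose that (\ref{close}) holds at time $t_0$ for interfaces whose height functions satisfy $\|h^\eps_{t_0}\|_m\le\rho'$. Then for small $\eps$ there is $f^\eps\in C(I;C^{m-2})$ of norm at most $\eps^{1/4}$ with the following property. If $h^\eps$ solves (\ref{graph}) with data $h^\eps_{t_0}$, $f^\eps$, $\bW^\eps$, then (\ref{close}) holds for the interfaces $\Gamma_{h^\eps_t}$, uniformly in $t\in I$.
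\end{lemma}
\begin{proof}
The higher order terms of $V_A$ lose derivatives, so we smooth them. Let $S$ be the sum of the $P_\lambda$ with $\lambda\le\eps^{-1/(2\ell)}$, and put $e=(S-1)(V_A-V_0)$. By (\ref{b1}) and the choice of $m$,
\begin{equation}\label{cut}
\|S(V_A-V_0)\|_m\le CK\eps^{1/2},\qquad\|e\|_{\ell+1/2}\le CK\eps^{n+7},\qquad\|\cT e\|_{L^2}\le\eps^{n+6}.
\end{equation}
We want the forcing to be
\[
\mathfrak f(t,h)=a_h^{-1}\bigl(S(V_A-V_0)+K^{12}b_R\bigr).
\]
The bracket takes values in a finite dimensional space of smooth functions. Hence $\mathfrak f$ is continuous from $I\times\{\|h\|_m\le\rho\}$, with the $C^{m-1}$ topology, to $C^{m-2}$.

For $f$ in the unit ball of $C(I;C^{m-2})$ let $h[f]$ be the solution from Theorem \ref{local}. It depends continuously on $f$. It stays in a compact subset of $C(I;C^{m-1})$, because it is bounded in $\cD^m$. Compose $f\mapsto\mathfrak f(\cdot,h[f])$ with the radial retraction onto the unit ball of $C^{m-2}$. By Schauder's theorem this map has a fixed point $f^\eps$. Put $h^\eps=h[f^\eps]$. As $W^\eps$ is smooth, $h^\eps\in C^1(I;C^{m-4})$.

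We work on the maximal interval starting at $t_0$ on which $\|R\|_*\le\eps^{n+3}$. There (\ref{low}) and (\ref{param}) give $\|K^{12}b_R\|_m\le C\eps^{n+2}$. Together with (\ref{cut}) this shows $\|\mathfrak f\|_{m-2}\le\eps^{1/4}$, so the retraction is inactive. The interface therefore moves with normal velocity $V_A+e+K^{12}b_R$. By Lemma \ref{exp},
\[
\partial_t(R+\bar R)=\Delta(\mu^\eps-\mu_A)-E_2-\cT e-K^{12}\cT b_R .
\]
Integrate over $D$ and use $b_R\in Y_0$. This gives $\bar R=O(\eps^{n+6})$. Testing with $\Phi$ and using (\ref{feed}) gives
\begin{multline*}
\frac12\frac{\dd}{\dd t}\|\nabla\Phi\|_{L^2}^2+K^{12}\|b_R\|_{L^2}^2+\int_D\eps|\nabla R|^2+\eps^{-1}\bigl(F'(u^\eps)-F'(u_A)\bigr)R\\
=\int_D\eps^{-1}E_1R-(E_2+\cT e)\Phi .
\end{multline*}
Let $p=2+\frac4{n+2}\in(2,3]$. The function $U=u_A+\bar R$ is bounded, and $3UR^3+R^4$ is nonnegative where $|R|\ge3|U|$. Thus
\[
\bigl(F'(U+R)-F'(U)\bigr)R=F''(U)R^2+3UR^3+R^4\ge F''(U)R^2-C|R|^p .
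\]
Replacing $U$ by $u_A$ in $F'(U)$ and $F''(U)$ costs $O(\eps^{n+6})$. With Lemma \ref{coer} and $\|R\|_{L^2}\le C\eps^{-1/2}\cE$ we arrive at
\[
\frac12\frac{\dd}{\dd t}\|\nabla\Phi\|_{L^2}^2+c\,\cE^2\le C\eps^{-1}\|R\|_{L^p}^p+C\eps^{n+4}\cE^2+C\eps^{n+9/2}\cE .
\]
The Gagliardo-Nirenberg inequality and $\|R\|_{L^2}^2\le C\|R\|_*\|\nabla R\|_{L^2}$ give
\[
\eps^{-1}\|R\|_{L^p}^p\le C\eps^{-1}\|R\|_*^{\frac4{n+2}}\|\nabla R\|_{L^2}^2\le C\eps^{-4+\frac{4(n+3)}{n+2}}\cE^2=C\eps^{\frac4{n+2}}\cE^2 .
\]
So the terms containing $\cE$ can be absorbed, and what remains is
\[
\frac{\dd}{\dd t}\|\nabla\Phi\|_{L^2}^2\le C\eps^{2n+9}.
\]
It follows that $\|R\|_*=O(\eps^{n+4})$. For small $\eps$ the maximal interval is therefore all of $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MR}]
Part (i) is Theorem \ref{max}. For (ii) let $u_0^\eps$ be the function $u_A$ for the interface $\Gamma_0$, for $\Xi=0$ and for some admissible $\delta$. Fix a path of the noise for which Proposition \ref{noise} holds, and fix $T<T_*$. Decrease $\delta$ so that all $\Gamma_t$, $t\le T$, are admissible. By Lemma \ref{exp}(iv), the bounds (\ref{close}) hold at $t=0$ for the interface $\Gamma_0$. Put $2\varkappa=\min(\frac14,\gamma\vartheta)$.

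Each $\Gamma_t$ can serve as a reference interface, with its own constants $\rho'$ and $T_0$. By compactness there is a partition $0=t_0<\dots<t_L=T$ with references $\Sigma_i$ such that, with the constants of $\Sigma_i$, one has $t_{i+1}-t_i\le T_0$, and the height function of $\Gamma_t$ over $\Sigma_i$ satisfies $\|h_t\|_m\le\rho'/2$ on $[t_i,t_{i+1}]$.

Suppose that at time $t_i$ we have interfaces which satisfy (\ref{close}) and
\begin{equation}\label{hclose}
\|h^\eps-h\|_m=O(\eps^{2\varkappa}).
\end{equation}
Lemma \ref{step} continues them to $[t_i,t_{i+1}]$ and preserves (\ref{close}). The stability estimate (\ref{stab}) and Proposition \ref{noise} show that (\ref{hclose}) is preserved as well.

It remains to change the reference at $t_{i+1}$. Let $(s',r')$ be the normal coordinates of $\Sigma_{i+1}$, and let $\hat h$ and $\hat h^\eps$ be the new height functions. The function $\Psi=r'-\hat h(s')$ is smooth and vanishes on $\Gamma_{t_{i+1}}$. Hence $s\mapsto\Psi(s+h^\eps(s)\nu(s))$ is $O(\eps^{2\varkappa})$ in $C^m(\Sigma_i)$. This function is $\hat h^\eps-\hat h$ composed with a diffeomorphism which, together with its inverse, is bounded in $C^m$. So (\ref{hclose}) holds over $\Sigma_{i+1}$. The function $u_A$ does not depend on the reference, so (\ref{close}) is unaffected.

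By induction we obtain interfaces $\Gamma^\eps_t$ which satisfy (\ref{close}) and (\ref{hclose}) on all of $[0,T]$. By (\ref{b2}), uniformly in $t$,
\[
\|u_A-\chi_{\Gamma_t}\|_{L^2}\le\|u_A-\chi_{\Gamma_t^\eps}\|_{L^2}+\|\chi_{\Gamma_t^\eps}-\chi_{\Gamma_t}\|_{L^2}\le C\eps^{1/2}+C\eps^\varkappa .
\]
To estimate $R$ in $L^2$, consider $\mathcal H=\int\frac{\eps^2}2|\nabla u^\eps|^2+F(u^\eps)$, which is bounded at $t=0$. The energy inequality, Poincar\'e's inequality and $\eps\int\mu^\eps=\int F'(u^\eps)$ give
\[
\frac{\dd\mathcal H}{\dd t}\le-\eps\|\nabla\mu^\eps\|_{L^2}^2+\eps\int_D\mu^\eps\xi^\eps\le CK(1+\mathcal H)^{3/4}.
\]
Thus $\mathcal H\le CK^4$. Since $|\nabla u_A|\le C\eps^{-1}$, we get $\|\nabla R\|_{L^2}\le C\eps^{-2}$. Therefore $\|R\|_{L^2}^2\le C\|R\|_*\|\nabla R\|_{L^2}\le C\eps^{n+2}$ on $[0,T]$. As $u^\eps=u_A+R+\bar R$, this proves (ii).
\end{proof}

\end{document}
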